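# A definable, finitely satisfiable type that is not finitely approximated: a proof by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conant, Gannon and Hanson constructed a complete global type that is definable and finitely satisfiable but not finitely approximated. We give a short, self-contained proof of their theorem. The example is the type of a new vector orthogonal to everything in an infinite symplectic space over $\mathbb F_2$. This theory is $\omega$-categorical and supersimple, so the example also answers their question of whether such a type can exist in a simple theory.

## 1. Introduction

Let $\mathcal U$ be a monster model of a complete theory and let $M\prec\mathcal U$ be small. For a nonempty finite sequence $\bar a=(a_1,\dots,a_n)$, with repetitions allowed, put
$$\operatorname{Av}(\bar a)(\varphi(x))=\tfrac1n\,|\{i:\mathcal U\models\varphi(a_i)\}|.$$
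We regard a complete type $q\in S_x(\mathcal U)$ as a $\{0,1\}$-valued measure. It is

* **$\emptyset$-definable** if, for each parameter-free $\varphi(x,\bar y)$, the set $\{\bar b:\varphi(x,\bar b)\in q\}$ is definable without parameters;
* **finitely satisfiable in $M$** if every formula in $q$ has a solution in $M$;
* **finitely approximated over $M$** if, for each parameter-free $\varphi(x,\bar y)$ and each $\varepsilon>0$, there is a sequence $\bar a$ from $M$ such that
$$|q(\varphi(x,\bar b))-\operatorname{Av}(\bar a)(\varphi(x,\bar b))|<\varepsilon\quad\text{for all }\bar b\text{ in }\mathcal U.$$

### Previous results

Finitely approximated types and measures are definable and finitely satisfiable over a small model. Hrushovski, Pillay and Simon proved the converse for NIP theories [4, Theorem 3.2].

Conant and Gannon gave a counterexample for a local $\varphi$-type [2, Theorem 5.13]. They conjectured that some global measure is a counterexample, and asked whether there is such a measure, or even a type, in a simple or NTP$_2$ theory. Conant, Gannon and Hanson settled the conjecture.

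**Theorem** ([3, Corollary 7.12]). *There is a complete theory with a complete global type that is $\emptyset$-definable and finitely satisfiable in every small model, but not finitely approximated over any small model.*

This is the theorem we reprove. The separate results of [3] on Borel definability and frequency interpretation measures are not treated here.

The proof in [3] is the only earlier one I know. It uses a purpose-built structure with three sorts:

* a specially chosen dense subset of $[0,1)^{\mathbb N}$;
* a lattice obtained by gluing infinitely many atomless Boolean algebras;
* the ordered group of reals, in which a measure on the lattice takes values.

Most of the work is quantifier elimination, first for a two-sorted reduct and then for the full structure [3, Appendix A.3]. That theory has TP$_2$ and the strict order property, and [3, Question 7.18] asks for an example in a simple theory.

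### What is new

We show that a classical structure already contains such a type.

**Theorem 1.** *Let $T$ be the theory of infinite $\mathbb F_2$-vector spaces with a nondegenerate alternating bilinear form. Then $T$ is complete, and*
$$\{x\perp b\ \wedge\ x\ne b: b\in\mathcal U\}$$
*extends to a unique complete type $q\in S_1(\mathcal U)$. Moreover:*

1. *$q$ is $\emptyset$-definable.*
2. *$q$ is finitely satisfiable in every small model.*
3. *For $k\ge1$, let*
$$\varphi_k(x;y_1,\dots,y_k):=\quad x\ne0\ \wedge\ x\perp y_1\wedge\dots\wedge x\perp y_k.$$
*Every instance $\varphi_k(x,\bar b)$ belongs to $q$. But for every nonempty finite sequence $\bar a$ from $\mathcal U$, there is $\bar b$ with $\operatorname{Av}(\bar a)(\varphi_k(x,\bar b))\le2^{-k}$.*

*In particular, $q$ is not finitely approximated over any small model.*

The case $k=1$ gives the theorem of [3]. In [3, Remark 7.17], approximation errors arbitrarily close to $1$ are obtained by varying the type. Here a single type achieves this.

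Sections 2 and 3 contain the whole proof, including quantifier elimination. They use only elementary linear algebra and the back-and-forth method.

Section 4 contains two supplements. We verify the known fact that $T$ is supersimple, so Theorem 1 answers the questions from [2] and [3] quoted above. We also recover the companion result of [3] that such a type need not commute with definable measures.

**Credit.** The model theory of symplectic spaces over finite fields is classical; see [1]. Lemmas 2 and 3 and Proposition 4 are known, and are proved here for completeness. The averaging step follows the pattern of [3, Proposition 7.1]. The set system to which we apply it, the complements of hyperplanes over $\mathbb F_2$, is a standard example of the gap between integral and fractional set covers [5, Chapter 13].

## 2. The theory

The language is $\{0,+,\perp\}$. The axioms of $T$ say that the universe is an infinite $\mathbb F_2$-vector space, and that $x\perp y$ means $\langle x,y\rangle=0$ for an $\mathbb F_2$-valued bilinear form that is

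* *alternating*: $\langle x,x\rangle=0$ for all $x$, and hence $\langle x,y\rangle=\langle y,x\rangle$;
* *nondegenerate*: only $0$ is orthogonal to every vector.

These conditions are first-order. One model is the space of finitely supported sequences over $\mathbb F_2$, with
$$\langle u,v\rangle=\sum_{i\ge0}(u_{2i}v_{2i+1}+u_{2i+1}v_{2i}).$$
The finitely generated substructures of a model are its finite subspaces. For a finite subspace $A$, write $A^*$ for its dual and $A^\perp$ for the set of vectors orthogonal to all of $A$.

**Lemma 2.** *Let $A$ be a finite subspace of $V\models T$.*

*(a) If $W$ is an infinite subspace of $V$, then $W\cap A^\perp$ is infinite.*

*(b) Every $f\in A^*$ equals $\langle v,\cdot\rangle|_A$ for some $v\in V\setminus A$.*

*Proof.* The linear map $r:V\to A^*$ given by $r(v)=\langle v,\cdot\rangle|_A$ has kernel $A^\perp$ and finite image. So $W\cap A^\perp$ has finite index in $W$, which proves (a).

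If $r(V)$ were a proper subspace of $A^*$, all its members would vanish at some common nonzero $a\in A$. This contradicts nondegeneracy, so $r$ is onto. Its fibres are cosets of the infinite space $A^\perp$, so none is contained in $A$. This proves (b). ∎

**Lemma 3.** *Let $g:A\to A'$ be an isomorphism between finite substructures of models $V,V'$ of $T$. Then $g$ is elementary. If $c\in V\setminus A$ and $d\in V'\setminus A'$ satisfy*
$$\langle d,g(a)\rangle=\langle c,a\rangle\quad\text{for all }a\in A,\tag{$*$}$$
*then $g\cup\{(c,d)\}$ is also elementary. The theory $T$ is complete, is $\omega$-categorical, and eliminates quantifiers.*

*Proof.* Given $c,d$ as in $(*)$, extend $g$ to a linear bijection $A+\mathbb F_2c\to A'+\mathbb F_2d$ by sending $c$ to $d$. This map preserves the form, by $(*)$ and because $\langle c,c\rangle=\langle d,d\rangle=0$.

By Lemma 2(b), every $c\notin A$ has such a partner $d\notin A'$, and conversely. So the isomorphisms between finite substructures of $V$ and $V'$ form a back-and-forth system. The system is nonempty, since it contains $0\mapsto0$. All the assertions follow. ∎

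## 3. Proof of Theorem 1

**The type.** For a finite subspace $B$ of $\mathcal U$, put
$$X_B=B^\perp\setminus B.$$
These definable sets are nonempty by Lemma 2(a), and $X_{B+C}\subseteq X_B\cap X_C$. By Lemma 3 with $g=\mathrm{id}_B$, all elements of $X_B$ have the same type over $B$.

Hence the conditions $x\in X_B$, as $B$ varies, are consistent and decide every formula over $\mathcal U$. Together they are equivalent to the partial type in the theorem. That partial type therefore has a unique completion $q$. For $B=\operatorname{span}(\bar b)$ we have
$$\varphi(x,\bar b)\in q\iff\text{some, equivalently every, element of $X_B$ satisfies }\varphi(x,\bar b).\tag{$**$}$$

**(1) Definability.** By $(**)$, the set of $\bar b=(b_1,\dots,b_m)$ with $\varphi(x,\bar b)\in q$ is defined by
$$\exists x\,\Big(\varphi(x,\bar y)\ \wedge\ \bigwedge_{i=1}^m x\perp y_i\ \wedge\bigwedge_{S\subseteq\{1,\dots,m\}}x\ne\sum_{i\in S}y_i\Big).$$

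**(2) Finite satisfiability.** Let $M\prec\mathcal U$, let $\varphi(x,\bar b)\in q$, and put $B=\operatorname{span}(\bar b)$. Since $M$ is an infinite subspace of $\mathcal U$, Lemma 2(a) shows that $M\cap B^\perp$ is infinite. Choose an element of it outside the finite set $B$. This element lies in $M\cap X_B$, so it satisfies $\varphi(x,\bar b)$ by $(**)$.

**(3) Failure of approximation.** Every instance of $\varphi_k$ lies in $q$ by the definition of $q$.

Given $a_1,\dots,a_n\in\mathcal U$, let $A$ be their span. Choose $f_1,\dots,f_k$ independently and uniformly from the finite set $A^*$. Exactly half the members of $A^*$ vanish at any given nonzero vector of $A$. So the expected size of
$$\{i:a_i\ne0\text{ and }f_1(a_i)=\dots=f_k(a_i)=0\}$$
is at most $2^{-k}n$. Fix $f_1,\dots,f_k$ for which the size is at most $2^{-k}n$.

By Lemma 2(b), there are $b_1,\dots,b_k\in\mathcal U$ with $f_j=\langle b_j,\cdot\rangle|_A$. Then
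$$\operatorname{Av}(\bar a)(\varphi_k(x,\bar b))\le2^{-k},\qquad\text{whereas}\qquad q(\varphi_k(x,\bar b))=1.$$
Taking $k=1$, no finite sequence from $\mathcal U$ approximates $q$ on $\varphi_1$ with error less than $1/2$. ∎

**Why the proof is shorter.** Both constructions use a family of sets, each of which occupies half of a space. In [3], these sets lie in Boolean algebras, which causes two complications. The condition of having measure $1/2$ must be put into the language, since the type becomes finitely approximated without it [3, Section 8.3]. Also, a definable Boolean algebra carries no nonrealized type that is definable and finitely satisfiable [3, Corollary 7.3], which is why infinitely many algebras are glued together.

Here the sets are the hyperplanes $a^\perp$ for $a\ne0$. They have index two automatically, and they do not form a Boolean algebra. Neither complication arises.

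## 4. Two supplements

### The theory is simple

**Proposition 4.** *$T$ is supersimple of SU-rank $1$.*

*Proof.* Let $x$ be a single variable. It suffices to show that a formula $\varphi(x,\bar b)$ with infinitely many solutions does not divide over $\emptyset$. Indeed, it then follows that every formula in $x$ that forks over any set is algebraic, so every $1$-type has SU-rank at most $1$.

Let $(\bar b_i)_{i<\omega}$ be an indiscernible sequence of $m$-tuples with $\bar b_0=\bar b$, and put $B_i=\operatorname{span}(\bar b_i)$. Choose a solution $c\notin B_0$ of $\varphi(x,\bar b_0)$, and fix $n$. For $t\in\mathbb F_2^m$, write $t\cdot\bar b_i$ for the corresponding linear combination of the entries of $\bar b_i$.

Suppose that $\sum_{i\le n}t_i\cdot\bar b_i=0$. By indiscernibility, $\sum_{i\le n}t_i\cdot\bar b_{2i}=0$, and this remains true when any one tuple $\bar b_{2j}$ is replaced by $\bar b_{2j+1}$. Subtracting gives $t_j\cdot\bar b_{2j}=t_j\cdot\bar b_{2j+1}$. By indiscernibility again, $t_j\cdot\bar b_j=t_j\cdot\bar b_0$ for each $j\le n$. Thus $\sum_{i\le n}t_i\cdot\bar b_0=0$.

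Consequently there is a well-defined linear map $\pi$ from $C=B_0+\dots+B_n$ to $B_0$ that sends each tuple $\bar b_i$, for $i\le n$, to $\bar b_0$. Each restriction $\pi|_{B_i}$ is an isomorphism of substructures, because $\bar b_i$ and $\bar b_0$ have the same type.

By Lemma 2(b), choose $d\notin C$ with $\langle d,a\rangle=\langle c,\pi(a)\rangle$ for all $a\in C$. By Lemma 3, $(d,\bar b_i)$ has the same type as $(c,\bar b_0)$ for each $i\le n$. So $d$ satisfies $\bigwedge_{i\le n}\varphi(x,\bar b_i)$. Since $n$ was arbitrary, $\{\varphi(x,\bar b_i):i<\omega\}$ is consistent. ∎

### Failure to commute

A global *Keisler measure* $\nu$ is a finitely additive probability measure on the $\mathcal U$-definable sets in a fixed tuple of variables $\bar y$. It is *$\emptyset$-definable* if $\nu(\psi(\bar y,\bar c))$ is a continuous function of $\operatorname{tp}(\bar c/\emptyset)$ for each parameter-free $\psi$. Since $T$ is $\omega$-categorical, these type spaces are finite. So every $\operatorname{Aut}(\mathcal U)$-invariant measure is $\emptyset$-definable.

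For $\emptyset$-definable $\nu$ and a formula $\psi(\bar y,\bar z)$ over a small model $M$, the *Morley product* is given by
$$(\nu\otimes\lambda)(\psi)=\int_{S_{\bar z}(M)}\nu(\psi(\bar y,\bar c))\;d\lambda|_M(\operatorname{tp}(\bar c/M)).$$
The next result recovers [3, Proposition 7.14] and its quantitative form in [3, Remark 7.17], now in a simple theory.

**Proposition 5.** *Let $k\ge1$ and $2^{-k}\le\varepsilon<1$. There is an $\emptyset$-definable measure $\nu(y_1,\dots,y_k)$ such that*
$$(q\otimes\nu)(\varphi_k)=1\qquad\text{and}\qquad(\nu\otimes q)(\varphi_k)=\varepsilon.$$

*Proof.* Let $B$ be a finite subspace and let $f\in B^*$. By Lemmas 2 and 3, there are vectors $c\notin B$ with $\langle c,\cdot\rangle|_B=f$, and they all have the same type $p_f$ over $B$. For a formula $\psi(y)$ over $B$, set
$$\mu(\psi)=\frac{|\{f\in B^*:\psi\in p_f\}|}{|B^*|}.$$

If $C\supseteq B$ is a finite subspace, the restriction map $C^*\to B^*$ is onto with fibres of equal size. Moreover, $p_f|_B=p_{f|_B}$ for $f\in C^*$. So $\mu(\psi)$ does not depend on the choice of $B$, and $\mu$ is an automorphism-invariant Keisler measure. Taking $B=\{0,a\}$ gives $\mu(a\perp y)=1/2$ for $a\ne0$.

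The Morley power $\mu^{(k)}$ and the Dirac measure at $(0,\dots,0)$ are also automorphism-invariant. For every $a\ne0$, they give $\varphi_k(a,\bar y)$ measure $2^{-k}$ and $1$ respectively. Let $\nu$ be the convex combination of them that gives it measure $\varepsilon$. Then $\nu$ is invariant, and hence $\emptyset$-definable.

Any $a\models q|_M$ is nonzero, so $(\nu\otimes q)(\varphi_k)=\nu(\varphi_k(a,\bar y))=\varepsilon$. On the other hand, $q$ contains every instance $\varphi_k(x,\bar b)$, so $(q\otimes\nu)(\varphi_k)=\int1\,d\nu=1$. ∎

## References

[1] G. Cherlin and E. Hrushovski, *Finite Structures with Few Types*, Annals of Mathematics Studies 152, Princeton University Press, 2003.

[2] G. Conant and K. Gannon, *Remarks on generic stability in independent theories*, Ann. Pure Appl. Logic 171 (2020), 102736; arXiv:1905.11915.

[3] G. Conant, K. Gannon and J. Hanson, *Keisler measures in the wild*, Model Theory 2 (2023), no. 1, 1–67; arXiv:2103.09137. Numbering follows the version dated March 13, 2023.

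[4] E. Hrushovski, A. Pillay and P. Simon, *Generically stable and smooth measures in NIP theories*, Trans. Amer. Math. Soc. 365 (2013), 2341–2366.

[5] V. V. Vazirani, *Approximation Algorithms*, Springer, 2001.
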